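\documentclass{amsart}
\usepackage{amsthm,amssymb,amsmath}
\input xy
\xyoption{all}

\newcommand{\Ql}{\overline{\mathbb Q}_\ell}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\tA}{\widetilde{\mathcal A}}
\newcommand{\tf}{\widetilde f}
\newcommand{\tmu}{\widetilde\mu}
\newcommand{\tG}{\widetilde\Gamma}
\newcommand{\DD}{\mathbb D}
\newcommand{\cochar}{\mathbb X_*}
\newcommand{\chars}{\mathbb X^*}
\newcommand{\HH}{\mathrm H}
\newcommand{\pH}{{}^p\mathbf H}
\newcommand{\rs}{\mathrm{rs}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\Hit}{\mathrm{Hit}}
\newcommand{\parab}{\mathrm{par}}
\newcommand{\BM}{\mathrm{BM}}
\DeclareMathOperator{\Hom}{Hom}
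\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\act}{act}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\sd}{sd}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Ch}{Ch}

\swapnumbers
\theoremstyle{plain}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem*{tha}{Theorem A}
\newtheorem*{thb}{Theorem B}
\newtheorem*{thc}{Theorem C}
\theoremstyle{definition}
\newtheorem{defn}[subsubsection]{Definition}
\newtheorem{cons}[subsubsection]{Construction}
\newtheorem{remark}[subsubsection]{Remark}
\numberwithin{equation}{section}

\title[Supports, endoscopy and duality]{Supports, endoscopy and duality
in global Springer theory: short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs, in their original generality, of Yun's three
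theorems on the parabolic Hitchin complex. The support theorem is
deduced from an anticommutation relation between cup and cap products
of degree one. The same relation computes the generic rank of each
$\kappa$-part. The endoscopic decomposition then reduces to a formal
surjectivity statement, and its equivariance to a valuative argument
for torsors under a torus. The comparison of Langlands dual groups is
read off from one identity satisfied by the Fourier transform.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper reproves the three main theorems of \cite{YIII}. The setting
is that of \cite{YI}. Thus $G$ is a connected reductive group over an
algebraically closed field $k$, with Cartan torus $T$ and with Weyl
group $W$ of order invertible in $k$. The curve $X$ is smooth,
projective and connected, and $D=2D'$ is a divisor with
$\deg D\geq 2g_X$. We work over an open subset $\cA$ of the anisotropic
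Hitchin base in which the locus $\{\delta(a)\geq\delta\}$ has
codimension at least $\delta$, for every $\delta$. In characteristic
zero the whole anisotropic locus has this property. The parabolic
Hitchin fibration factors through the universal cameral cover:
\[
f^{\parab}:\cM^{\parab}\xrightarrow{\ \tf\ }\tA
\xrightarrow{\ q\ }\cA\times X .
\]
By \cite{YI}, the complex $\tf_*\Ql$ is equivariant for
$\cochar(T)\rtimes W$. It is therefore the direct sum of generalized
eigen-subcomplexes $(\tf_*\Ql)_\kappa$, indexed by the characters
$\kappa$ of $\cochar(T)$. The summand with $\kappa=1$ is called the
stable part.

\subsection{Main results}

\subsubsection{Supports}
Let $\tA^{\rs}\subset\tA$ be the preimage of the open set
$(\cA\times X)^{\rs}$ where $a(x)$ is regular semisimple.

\begin{tha}
The perverse cohomology sheaves of $\tf_*\Ql$ are middle extensions
from $\tA^{\rs}$. Those of $f^{\parab}_*\Ql$ are middle extensions
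from $(\cA\times X)^{\rs}$.
\end{tha}

In \cite{YIII} and \cite{YLD} this is obtained from Ng\^o's work on
abelian fibrations \cite[\S7]{N}. The hard step there is a freeness
theorem, proved with a polarization of the Tate module, a weight
argument and an induction over supports. A simpler proof of freeness
for K\"ahler fibrations was recently given by de Cataldo, Kim and
Schnell \cite{dCKS}, using mixed Hodge theory and Deligne's splitting.
We use none of these results. What we need in their place is proved in
Sec.~\ref{ss:cupcap} from the K\"unneth formula, in all characteristics.

\subsubsection{Endoscopy}
Let $\kappa$ have finite order, and write its stabilizer in $W$ as
$W_\kappa=W_H\rtimes\pi_0(\kappa)$. Choose a connected \'etale Galois
cover $X_\Theta\to X$, with group $\Theta$, such that all homomorphisms
$\pi_1(X)\to\pi_0(\kappa)$ factor through $\Theta$. Each
$\rho:\Theta\to\pi_0(\kappa)$ defines a quasi-split endoscopic group
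$H=H_\rho$ over $X$. Let $\cA_H$ be the preimage of $\cA$ in its Hitchin
base. A subscript $\Theta$ denotes base change to $X_\Theta$, and
$\theta:\tA_\Theta\to\tA$, $\theta_H:\tA_{H,\Theta}\to\tA_H$ are the
projections. There is a finite morphism
$\tmu_\rho:\tA_{H,\Theta}\to\tA_\Theta$. The number
$r=\dim(\tf)-\dim(\tf_H)$ does not depend on $\rho$. We fix Kostant
sections for $G$ and for each $H_\rho$.

\begin{thb}
There is a natural isomorphism in $D^b_c(\tA_\Theta)$
\[
\bigoplus_{\rho}\tmu_{\rho,*}\theta_{H}^*(\tf_{H,*}\Ql)_\kappa[-2r](-r)
\xrightarrow{\ \sim\ }\theta^*(\tf_*\Ql)_\kappa .
\]
Its restriction to the summand indexed by $\rho$ is equivariant for
\[
\iota_\rho:\cochar(T)\rtimes(W_H\rtimes^\rho\Theta)\to
(\cochar(T)\rtimes W_\kappa)\times\Theta,\qquad
(\lambda,w,\sigma)\mapsto(\lambda,w\rho(\sigma),\sigma).
\]
\end{thb}

This refines Ng\^o's geometric stabilization \cite[\S6.4]{N}, which also
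has a proof by $p$-adic integration \cite{GWZ}. Those proofs compare
traces of Frobenius and do not give an equivariant map of complexes.
In \cite{YIII} the map is given by a cycle introduced by Ng\^o, which
was later used for $\mathrm{SL}_n$ in \cite{MS}. The proof in
\cite{YIII} depends on two unpublished results of Ng\^o: a modular
version of the cycle, and a description of its generic fiber by
iterated $\mathbb P^1$-bundles. We keep the cycle and need neither
result.

\subsubsection{Langlands duality}
Let $G$ be almost simple, with dual group $G^\vee$ over $k$. A
$W$-equivariant isomorphism $\mathfrak t\cong\mathfrak t^\vee$
identifies the two bases $\tA$. Put $d=\dim\cM^{\parab}$ and
\[
K=(\tf_*\Ql)_{\st}[d](d/2),\quad L=(\tf^\vee_*\Ql)_{\st}[d](d/2),\quad
K^i=\pH^iK,\quad L^i=\pH^iL.
\]
An element $\lambda\in\cochar(T)=\chars(T^\vee)$ gives an endomorphism
$\lambda-1$ of $K$. It also gives a tautological line bundle
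$\cL(\lambda)$ on $\cM^{\parab}_{G^\vee}$, and the stable component of
$\cup\,c_1(\cL(\lambda))$ is a map $L\to L[2](1)$. We shall see that
both maps vanish on perverse cohomology. Their first subdiagonal
entries are denoted
\[
\Sp^i(\lambda):K^i\to K^{i-1}[1],\qquad
\Ch^i(\lambda):L^i\to L^{i+1}[1](1).
\]

\begin{thc}
There are natural isomorphisms $K^{-i}\cong\DD K^i\cong L^i(i)$ for
which the following diagram commutes, for all $i$ and $\lambda$:
\[
\xymatrix@C=3.5pc{
K^{-i}\ar[r]^{\sim}\ar[d]_{\Sp^{-i}(-\lambda)} &
\DD K^i\ar[r]^{\sim}\ar[d]^{\DD\Sp^{i+1}(\lambda)[1]} &
L^i(i)\ar[d]^{\Ch^i(\lambda)(i)}\\
K^{-i-1}[1]\ar[r]^{\sim} & \DD K^{i+1}[1]\ar[r]^{\sim} &
L^{i+1}[1](i+1).}
\]
\end{thc}

The published version is \cite{YLD}. The proof in \cite{YIII} computes
the two extension classes separately and compares them one simple
coroot at a time. We obtain the isomorphisms and the commutativity
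together, from the fact that the Fourier transform exchanges
translation and tensor product \cite{Mu,Be}. For dual Hitchin
fibrations, the version of this fact for coherent sheaves is due to
Donagi--Pantev \cite{DP} and Chen--Zhu \cite{CZ}.

\subsection{Organization of the paper and remarks on the proofs}
Sec.~\ref{s:rec} and Sec.~\ref{ss:endo} list what we quote about the
Hitchin fibration. These are foundational facts, all used in
\cite{YIII} as well. From \cite{YIII} itself we take only definitions.

In Sec.~\ref{s:supp} we prove Th.~A. A Higgs bundle defines a
$T$-torsor on the unramified part of its cameral curve. The Chern
classes of this torsor give operators of degree one which, with the cap
products, satisfy the relations of a Clifford algebra. The passage from
the resulting amplitude bound to the list of supports is Ng\^o's
argument \cite[\S7]{N}.

In Sec.~\ref{s:endo} we prove Th.~B. As in \cite{YI,YIII}, an identity
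between correspondences is checked on an open set after bounding the
dimension of the boundary. Here the bound comes from the same
$T$-torsor. The map is then an isomorphism because it is generically
surjective and both sides have the same rank.

In Sec.~\ref{s:LD} we prove Th.~C. The reduction to an open subset is
that of \cite{YIII}.

\section{Recollections}\label{s:rec}

\subsection{The parabolic Hitchin fibration}
To treat $G$ and $H$ together, in this section and the next we allow
$G$ to be quasi-split over $X$ and split by $X_\Theta$. Put
\[
\cB=\tA_\Theta,\qquad \cM=\cM^{\parab}_\Theta,\qquad
f:\cM\to\cB,\qquad \cF=f_*\Ql,\qquad \Gamma=W\rtimes\Theta.
\]
For Th.~A and C one takes $\Theta=1$. A geometric point $b$ of $\cB$
has an image in $\cA\times X$, which we always call $(a,x)$. Let $X_a$
be the fiber of $\cB$ over $a$. Let $U_a\subset X$ be the nonempty open
set where $a$ is regular semisimple, $Y_a\subset X_a$ its preimage, and
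$\overline Y_a$ the smooth compactification of $Y_a$. Let $J_a$ be the
regular centralizer and $\cP_a$ the Picard stack of $J_a$-torsors on
$X$.

The following facts are in \cite[\S\S2, 4, 5.5, 6.1]{N} and
\cite[\S3, \S4.3]{YI}. As in \cite{YIII}, we use the geometric results
of \cite{N} over any algebraically closed field, and the basic geometry
of $\cM^{\parab}$ for quasi-split groups, where the proofs are the same
as for constant groups.

\begin{itemize}
\item[(F1)] The scheme $\cB$ and the Deligne--Mumford stack $\cM$ are
smooth and equidimensional. The map $f$ is proper, with fibers of
dimension $n=\dim\cM-\dim\cB$. The map $\cB\to\cA\times X$ is finite
and flat, and is a $\Gamma$-torsor over $(\cA\times X)^{\rs}$.

\item[(F2)] The Deligne--Mumford Picard stack $\cP$ is smooth,
separated and of finite type over $\cA$, of relative dimension $n$. It
acts on $\cM$ over $\cB$. We have
$\cM^{\rs}=\cM^{\Hit}\times_{\cA}\cB^{\rs}$. The Kostant section
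identifies $\cP$ with an open substack of $\cM^{\Hit}$ that is dense in
every fiber.

\item[(F3)] Over $U_a$, a Higgs bundle $m$ is the twist of the Kostant
section by a $J_a$-torsor $\tau(m)$. This holds in families, and
$\tau(pm)=p|_{U_a}\otimes\tau(m)$ for $p\in\cP_a$. There is a
$\Gamma$-equivariant homomorphism $J_a|_{X_a}\to T$ which is an
isomorphism over $Y_a$. It induces
$j:\cP_a\to\Pic_T(\overline Y_a)^\Gamma$. The image $j(\cP^0_a)$ has
dimension $n-\delta(a)$; up to isogeny it is the abelian part of
$\cP_a^0$.

\item[(F4)] The group $\pi_0(\cP_a)$ is finite. Equivalently, the
stabilizer in $\Gamma$ of a component of $Y_a$ fixes no nonzero
cocharacter of $T$.

\item[(F5)] A point $b\in\cB^{\rs}$ identifies $J_a$ with $T$ near $x$.
Modifying the trivial torsor at $x$ by $\lambda\in\cochar(T)$ gives
$s_\lambda(b)\in\cP_a$. This torsor is trivial away from $x$, and its
$T$-torsor on $X_a$ is
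$\cO(\sum_{\gamma\in\Gamma}\gamma\lambda\otimes\gamma b)$. The map
$\lambda\mapsto s_\lambda(b)$ induces a surjection
$\cochar(T)\to\pi_0(\cP_a)$.
\end{itemize}

\subsection{Correspondences}\label{ss:corr}
Let $f_i:\cM_i\to\cB$ be proper, with $\cM_i$ smooth of pure dimension
$d_i$. Omitting Tate twists, we have
\[
\Hom(f_{1,*}\Ql,f_{2,*}\Ql[e])
=\HH^{\BM}_{2d_2-e}(\cM_1\times_{\cB}\cM_2).
\]
Composition corresponds to convolution. Convolution can be performed
with closed supports, and it commutes with restriction to open subsets
of $\cB$. Verdier duality corresponds to exchanging the two factors.
See \cite[\S8.6]{CG} and \cite[App.~A]{YI}. The graph of a morphism of
separated Deligne--Mumford stacks is a finite morphism, and by the
\emph{cycle of the graph} we mean the push-forward of the fundamental
cycle.

The group $\tG=\cochar(T)\rtimes\Gamma$ acts on
$\cM^{\rs}=\cM^{\Hit}\times_{\cA}\cB^{\rs}$. Here $\Gamma$ acts on the
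second factor, and $\lambda$ acts by the translation
$t_\lambda(m,b)=(s_\lambda(b)m,b)$. For $g\in\tG$, let $\cH_g$ be the
closure of the cycle of the graph of $g$. By definition these cycles
give the $\tG$-equivariant structure of $\cF$ \cite[\S4.4]{YI}; see also
Rem.~\ref{r:action}. In particular $\lambda$ acts over $\cB^{\rs}$ by
$t_\lambda^*$. The transpose of $\cH_g$ is $\cH_{g^{-1}}$. Hence the
self-duality of $\cF$ exchanges $\lambda$ with $-\lambda$, and
$\cF_\kappa$ with $\cF_{\kappa^{-1}}$.

By the decomposition theorem \cite[6.2.5]{BBD}, $\cF$ and each
$\cF_\kappa$ are direct sums of shifted simple perverse sheaves. We
call the supports of these sheaves the \emph{supports} of the complex.

\section{The support theorem and the $\kappa$-parts}\label{s:supp}

Tate twists are omitted in this section.

\subsection{Cup and cap products}\label{ss:cupcap}
Fix a geometric point $b$ of $\cB$ and put $\nu=n-\delta(a)$. For
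$v\in\HH_1(\cP_a^0)$ and $\alpha\in\HH^*(\cM_b)$, the cap product
$v\cap\alpha$ is obtained by pairing $v$ with the component of
$\act^*\alpha$ in $\HH^1(\cP^0_a)\otimes\HH^*(\cM_b)$.

\begin{lemma}\label{l:cliff}
There are classes $y_1,\dots,y_{2\nu}\in\HH^1(\cM_b)$ and
$v_1,\dots,v_{2\nu}\in\HH_1(\cP^0_a)$ such that the operators
$y_i=y_i\cup(-)$ and $e_i=v_i\cap(-)$ on $\HH^*(\cM_b)$ satisfy
\[
e_iy_l+y_le_i=\delta_{il}.
\]
These operators commute with translation by points of $\cP_a$.
\end{lemma}

\begin{proof}
By (F3), $\tau$ gives a $T$-torsor $Q$ on $\cM_b\times Y_a$. For
$\xi\in\chars(T)$ and $z\in\HH_1(Y_a)$, form the slant product
\[
y=c_1(Q(\xi))/z\in\HH^1(\cM_b).
\]
The universal $J_a$-torsor gives a $T$-torsor on
$\cP_a\times\overline Y_a$, and in the same way a class
$y_{\cP}\in\HH^1(\cP_a)$. Since $\tau(pm)=p\otimes\tau(m)$, we have
\begin{equation}\label{eq:prim}
\act^*y=y_{\cP}\otimes1+1\otimes y .
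\end{equation}
Multiply \eqref{eq:prim} by $\act^*\alpha=1\otimes\alpha+\cdots$, and
take the terms of degree one on $\cP^0_a$. This gives
\[
v\cap(y\cup\alpha)=\langle y_{\cP},v\rangle\,\alpha-y\cup(v\cap\alpha).
\]

The class $y_{\cP}|_{\cP_a^0}$ is the pull-back under $j$ of the
corresponding class in
$\HH^1(\Pic_T^0(\overline Y_a))=\chars(T)\otimes\HH_1(\overline Y_a)$.
The map $\HH_1(Y_a)\to\HH_1(\overline Y_a)$ is surjective. So these
classes span the image of $j^*$ in $\HH^1(\cP_a^0)$, which has
dimension $2\dim j(\cP^0_a)=2\nu$. Choose $y_1,\dots,y_{2\nu}$ whose
classes $y_{i,\cP}$ are independent on $\cP_a^0$, and choose the $v_i$
dual to them.

By \eqref{eq:prim} the classes $y_i$ are invariant under translation.
The $e_i$ commute with translation because $\cP_a$ is commutative.
\end{proof}

The next lemma is the usual argument for modules over a Clifford
algebra.

\begin{lemma}\label{l:free}
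If a graded subspace $N\subset\HH^*(\cM_b)$ is stable under all $y_i$
and $e_i$, then its Poincar\'e polynomial $P_N(t)$ is divisible by
$(1+t)^{2\nu}$.
\end{lemma}

\begin{proof}
From $y_1^2=0$ and $e_1y_1+y_1e_1=1$ we get $\ker(y_1|_N)=y_1N$. Hence
$P_N=(1+t)P_{N/y_1N}$. For $i>1$ the operators $y_i$ and $e_i$
anticommute with $y_1$. They therefore act on $N/y_1N$, with the same
relations, and we repeat the argument.
\end{proof}

\subsection{Proof of Theorem A}\label{ss:pfA}
Let $Z$ be a support of $\cF$, of codimension $c$. Let $b$ be a
geometric generic point of $Z$, and $S$ the strict localization of
$\cB$ at $b$. Define
\[
N=\mathrm{Im}\bigl(\HH^*_{\{b\}}(S,\cF)\to\HH^*(S,\cF)=\HH^*(\cM_b)\bigr).
\]
This is the image of the refined intersection form of \cite{dCM}.

In any decomposition of $\cF$, the space $N$ is the stalk of the sum of
the summands with support $Z$. Indeed, for such a summand the map is
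bijective. For a simple perverse sheaf whose support strictly contains
$Z$, the source lies in degrees $>-\dim Z$ and the target in degrees
$<-\dim Z$, so the map is zero. In particular $N\neq0$. The
self-duality of $\cF[\dim\cM]$ makes the degrees of $N$ symmetric about
$\dim\cM-\dim Z=n+c$. They are at most $2n$ by (F1). Thus
\begin{equation}\label{eq:range}
N\text{ is concentrated in degrees }[2c,\,2n].
\end{equation}

By its definition, $N$ is stable under every morphism
$\cF|_S\to\cF|_S[\pm1]$. We check that $y_i$ and $e_i$ are stalks of
such morphisms. The class $y_i$ extends to $\cM\times_{\cB}S$ by proper
base change. For $e_i$, let $\pi:\cP\times_{\cA}\cB\to\cB$ be the
projection. The automorphism $(p,m)\mapsto(p,pm)$ of
$\cP\times_{\cA}\cM$ induces an automorphism of $\pi^*\cF$. Since $\pi$
is smooth, adjunction turns it into a morphism
\[
\pi_!\Ql[2n]\otimes\cF\to\cF ,
\]
whose stalk at $b$ is the cap product
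$\HH_*(\cP_a)\otimes\HH^*(\cM_b)\to\HH^*(\cM_b)$. As $S$ is strictly
local, $v_i$ extends to a morphism $\Ql[1]\to\pi_!\Ql[2n]$ on $S$. This
gives the required extension of $e_i$.

Lem.~\ref{l:free} and \eqref{eq:range} now give
$2n-2c\geq2(n-\delta(a))$, that is, $c\leq\delta(a)$. Let $Z_0$ be the
image of $Z$ in $\cA$. The fibers of $\cB\to\cA$ are curves, so the
hypothesis on $\cA$ gives
\[
c\geq\codim_{\cA}Z_0\geq\delta(a).
\]
Hence $c=\codim_{\cA}Z_0=\delta(a)$, and $\dim Z=\dim Z_0+1$. This
means that $Z$ maps onto $Z_0\times X$, so $b\in\cB^{\rs}$.

Every simple constituent is thus a middle extension from $\cB^{\rs}$.
The finite push-forward $q_*$ is perverse exact and commutes with
middle extension, which gives the assertion for $f^{\parab}$.\qed

\subsection{The $\kappa$-parts}
Let $\cB_\kappa$ be the closure of the set of $b\in\cB^{\rs}$ for which
$\kappa$ factors through $\cochar(T)\to\pi_0(\cP_a)$.

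\begin{prop}\label{p:kappa}
The supports of $\cF_\kappa$ are exactly the irreducible components of
$\cB_\kappa$. At a geometric generic point $b$ of such a component,
\[
\dim\HH^*(\cM_b)_\kappa=4^{\,n-\delta(a)} .
\]
\end{prop}

\begin{proof}
By (F2), over $\cB^{\rs}$ we have $R^{2n}f_*\Ql=R^{2n}\pi_!\Ql$. The
stalks of this sheaf are $\Ql[\pi_0(\cP_a)]$, and the neutral component
defines a global section $\varepsilon$. By (F5), the $\kappa$-part of a
stalk is spanned by the component $\varepsilon_\kappa$. It is a line if
$\kappa$ factors through $\pi_0(\cP_a)$, and zero otherwise. So
$\cB_\kappa\cap\cB^{\rs}$ is the support of $\varepsilon_\kappa$.

Let $Z$ be a support of $\cF_\kappa$, and keep the notation of
Sec.~\ref{ss:pfA}. Write $\cF_\kappa=\cF_1\oplus\cF_2$, where $\cF_1$
collects the summands with support $Z$. Its stalk at $b$ is
$N_\kappa\neq0$. Since $b\in\cB^{\rs}$, the lattice acts at $b$ by
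translations, so $N_\kappa$ is stable under the $y_i$ and $e_i$. As
$c=\delta(a)$, Lem.~\ref{l:free} and \eqref{eq:range} force
\[
P_{N_\kappa}(t)=e\,t^{2c}(1+t)^{2(n-c)}
\]
for some integer $e\geq1$. The top coefficient is at most
$\dim\HH^{2n}(\cM_b)_\kappa\leq1$. Thus $e=1$, $b\in\cB_\kappa$, and
$\cF_2$ has zero stalk at $b$ in degree $2n$. The $\cF_2$-component of
$\varepsilon_\kappa$ therefore vanishes in a neighborhood of $b$. In
that neighborhood $\cB_\kappa\subset Z$, so $Z$ is a component of
$\cB_\kappa$.

Conversely, $\cF_\kappa$ has nonzero stalk at the generic point $b$ of
any component of $\cB_\kappa$. By the above, that component is the one
and only support through $b$. Hence $\HH^*(\cM_b)_\kappa=N_\kappa$,
which has dimension $2^{2(n-\delta(a))}$.
\end{proof}

\section{The endoscopic decomposition}\label{s:endo}

\subsection{The endoscopic correspondence}\label{ss:endo}
Now $G$ is constant. Fix $\rho$, and mark with a prime the objects of
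Sec.~\ref{s:rec} attached to $H=H_\rho$, so that
$\cB'=\tA_{H,\Theta}$ and $\Gamma'=W_H\rtimes^\rho\Theta$. We write $a$
for the image in $\cA$ of a point $a'\in\cA_H$. We quote the following
from \cite[\S\S2.5, 4.10, 4.17, 6.3]{N}.

\begin{itemize}
\item[(E1)] The map $\cA_H\to\cA$ is finite. It lifts to the finite map
$\tmu=\tmu_\rho:\cB'\to\cB$, which is equivariant for $\iota_\rho$. We
have $n-n'=\dim\cA-\dim\cA_H=r$.

\item[(E2)] There is a natural homomorphism $J_a\to J'_{a'}$. Over
$U_a\subset U'_{a'}$ it is an isomorphism, compatible with the
identifications with $T$. The induced map $h:\cP_a\to\cP'_{a'}$ is
surjective with affine kernel.

\item[(E3)] We have $\cB'_\kappa=\cB'$. The maps $\tmu_\rho$ give a
bijection on geometric points from
$\bigsqcup_\rho\tmu_\rho^{-1}(\cB^{\rs})$ to $\cB_\kappa\cap\cB^{\rs}$.
\end{itemize}
The last statement is proved in \cite[\S6.3]{N} with a point of
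$X_\Theta$ fixed, and we apply it at each geometric point of
$X_\Theta$. By (E2), the abelian parts of $\cP_a^0$ and
$\cP'^{\,0}_{a'}$ are isogenous, so
\begin{equation}\label{eq:delta}
n-\delta(a)=n'-\delta'(a').
\end{equation}
With (E1), this shows that $\cA_H$ satisfies the same codimension
hypothesis as $\cA$. Hence Sec.~\ref{s:supp} applies to $H$.

\begin{cons}[Ng\^o, see {\cite[App.~A]{YIII}}]
Let $\cC$ be the closure in $\cM\times_{\cB}\cM'$ of the cycle of the
graph of $h$, that is, of
\begin{equation}\label{eq:graph}
\cP\times_{\cA}\tmu^{-1}(\cB^{\rs})\to\cM\times_{\cB}\cM',\qquad
(p,b')\mapsto\bigl((p,\tmu(b')),\,(h(p),b')\bigr).
\end{equation}
Its dimension is $n+\dim\cB'=\dim\cM'+r=\dim\cM-r$. It therefore
defines two maps, Verdier dual to each other:
\[
u_\rho:\cF\to\tmu_*\cF'[-2r](-r),\qquad
{}^tu_\rho:\tmu_*\cF'[-2r](-r)\to\cF .
\]
\end{cons}

\subsection{Proof of Theorem B---equivariance}

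\begin{defn}
A geometric point $(m,m')$ of $\cM\times_{\cA\times X}\cM'$ is
\emph{linked} if $\tau(m)$ and $\tau(m')$ are isomorphic over
$U_a-\{x\}$. We use the same term, with the same open set, for points
of $\cM\times_{\cA\times X}\cM$ and $\cM'\times_{\cA_H\times X}\cM'$.
\end{defn}

Being linked is a transitive relation. It does not depend on the
algebraically closed field over which the points are taken. The next
proof is modeled on the usual proof that the anisotropic Hitchin
fibration is proper.

\begin{lemma}\label{l:spec}
A specialization of a linked pair is linked.
\end{lemma}

\begin{proof}
Consider a pair over a discrete valuation ring $R$ whose geometric
generic point is linked. Let $U\subset X_R$ be the open set with fibers
$U_a-\{x\}$, and let $Y\to U$ be the cameral $\Gamma$-torsor. The
scheme $Y$ is smooth over $R$. The torsor $\tau(m)\otimes\tau(m')^{-1}$
pulls back to a $\Gamma$-equivariant $T$-torsor on $Y$. After a finite
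extension of $R$, it has an invariant trivialization on the generic
fiber.

The order of this trivialization along a component of the special
fiber is a cocharacter fixed by the stabilizer of that component. It is
zero by (F4). So the trivialization extends to $Y$, descends to $U$,
and restricts to the special fiber.
\end{proof}

\begin{lemma}\label{l:dim}
Let $\cZ\subset\cM\times_{\cA\times X}\cM'$ be a closed substack all of
whose points are linked. Let $\cZ^{\rs}$ be its part over
$(\cA\times X)^{\rs}$. Then
\[
\dim(\cZ-\cZ^{\rs})<n+\dim\cB'.
\]
\end{lemma}

\begin{proof}
Fix a geometric point $b'$ of $\cB'$, put $\delta'=\delta'(a')$, and
consider
\[
\cP'^{\,0}_{a'}\times\cZ_{b'}\to\cM_{a,x}\times\cM'_{b'},\qquad
(p,m,m')\mapsto(m,pm').
\]
On a geometric fiber of this map, $m'$ is determined by $p$. Moreover
the restriction of $p$ to $U_a-\{x\}$ has a fixed isomorphism class,
because $m$ and $m'$ are linked. Fix a closed point $p_0$ of the fiber.
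For any other point $p$, the class $j'(p)-j'(p_0)$ is represented by a
divisor supported on a fixed finite subset of $\overline Y'_{a'}$. It
is thus a closed point of $\Pic_T(\overline Y'_{a'})$. Applied to
generic points, this shows that $j'(p)$ is constant on each irreducible
component of the fiber. By (F3) the fiber has dimension at most
$\delta'$. The target has dimension $n+n'$, so
\[
\dim\cZ_{b'}\leq n+\delta'.
\]

The set of $b'$ with $x\notin U_a$ and with a given value of $\delta'$
is quasi-finite over the corresponding stratum of $\cA_H$. Its
dimension is at most $\dim\cA_H-\delta'=\dim\cB'-1-\delta'$. Adding the
two bounds proves the lemma.
\end{proof}

\begin{prop}\label{p:equiv}
The maps $u_\rho$ and ${}^tu_\rho$ are equivariant for $\iota_\rho$.
\end{prop}

\begin{proof}
Let $g\in\tG'$. We must show that the convolutions
$\cH_{\iota_\rho(g)}*\cC$ and $\cC*\cH'_g$ are equal. Both lie in the
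Borel--Moore homology, in degree $2(n+\dim\cB')$, of the fiber product
of $\cM$ and $\cM'$ over $\cB$ twisted by the image of $g$ in $\Gamma$.
This is a closed substack of $\cM\times_{\cA\times X}\cM'$. Both are
defined with supports in the union $\cZ$ of the two set-theoretic
composites.

The generic points of $\cH_{\iota_\rho(g)}$ and $\cH'_g$ are linked by
(F5), and those of $\cC$ by (E2). By Lem.~\ref{l:spec} and
transitivity, all points of $\cZ$ are linked. By Lem.~\ref{l:dim},
restriction from $\cZ$ to $\cZ^{\rs}$ is then injective on Borel--Moore
homology in this degree.

Over $(\cA\times X)^{\rs}$, the cycles $\cH_{\iota_\rho(g)}$ and
$\cH'_g$ are graphs of automorphisms. So it is enough to see that the
pair $(\iota_\rho(g),g)$ preserves $\cC^{\rs}$. This holds because
\eqref{eq:graph} is equivariant: $\tmu$ is equivariant, and
$h(s_\lambda(\tmu(b')))=s'_\lambda(b')$ by (E2). The assertion for
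${}^tu_\rho$ follows by transposition.
\end{proof}

\begin{remark}\label{r:action}
The two lemmas remain true with $\cM$ replaced by $\cM'$ and $\tmu$ by
the identity. The same argument then shows that the cycles $\cH'_g$
compose according to the group law. It uses nothing from
Sec.~\ref{s:supp}. Thus the existence of the equivariant structure for
a quasi-split group need not be assumed.
\end{remark}

\subsection{Proof of Theorem B---the generic points}
By Prop.~\ref{p:equiv}, the maps $u_\rho$ and ${}^tu_\rho$ respect
$\kappa$-parts. We first show that
\begin{equation}\label{eq:sum}
(u_\rho)_\rho:\cF_\kappa\to
\bigoplus_\rho\tmu_{\rho,*}\cF'_{\rho,\kappa}[-2r](-r)
\end{equation}
is an isomorphism.

By (E3), the components of the various $\cB'_\rho$ have irreducible
closed images which are disjoint over $\cB^{\rs}$. These images are
therefore exactly the components of $\cB_\kappa$. Apply
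Prop.~\ref{p:kappa} to $G$ and to each $H_\rho$. Since $\tmu_\rho$ is
finite, the perverse cohomology sheaves on both sides of \eqref{eq:sum}
are middle extensions from the generic points of $\cB_\kappa$. It
suffices to consider the stalk at one such geometric point $b$.

There is a unique $\rho$ and a unique $b'\in\cB'_\rho$ over $b$, and
$b'$ is a generic point of $\cB'_\rho$. Hence $\delta'(a')=0$. So
$\cP'_{a'}$ is proper, and $\cM'_{b'}=\cP'_{a'}$ by (F2). The stalk of
$u_\rho$ is the pull-back to $\cC_{b'}$ followed by the Gysin map to
$\cP'_{a'}$. Over the open substack $\cP_a\subset\cM_b$, the cycle
$\cC_{b'}$ is the graph of $h$. Thus the composite
\[
\HH^*_c(\cP_a)\to\HH^*(\cM_b)\xrightarrow{\ u_\rho\ }
\HH^{*-2r}(\cP'_{a'})(-r)
\]
is the Poincar\'e dual of $h^*:\HH^*(\cP'_{a'})\to\HH^*(\cP_a)$.

The map $h^*$ is injective. Indeed, $h$ is surjective, hence surjective
on components and on rational Tate modules, and the cohomology of a
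connected commutative group is the exterior algebra on the dual of its
Tate module. So the stalk of $u_\rho$ is surjective. Being equivariant
for the lattice, it is surjective on $\kappa$-parts. These have the
same dimension, by Prop.~\ref{p:kappa} and \eqref{eq:delta}. Hence
\eqref{eq:sum} is an isomorphism.

Finally, $\kappa$ and $\kappa^{-1}$ have the same endoscopic groups and
the same cycles $\cC$. The Verdier dual of \eqref{eq:sum} for
$\kappa^{-1}$ is the isomorphism
\[
\sum_\rho{}^tu_\rho:\bigoplus_\rho\tmu_{\rho,*}\cF'_{\rho,\kappa}[-2r](-r)
\xrightarrow{\ \sim\ }\cF_\kappa .
\]
It is equivariant on each summand by Prop.~\ref{p:equiv}. This is
Th.~B.\qed

\section{Langlands dual groups}\label{s:LD}

\subsection{First reductions}
Let $u$ be a map between complexes that are direct sums of their
shifted perverse cohomology sheaves. After splittings are chosen, $u$
is a triangular matrix with diagonal $\pH(u)$. If the diagonal is zero,
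the first subdiagonal $\sd(u)$ does not depend on the splittings, and
\begin{equation}\label{eq:sd}
\sd(u_1\circ u\circ u_2)=\pH(u_1)\circ\sd(u)\circ\pH(u_2)
\end{equation}
for arbitrary maps $u_1$ and $u_2$. This defines $\Sp$ and $\Ch$.

By Prop.~\ref{p:kappa} with $\kappa=1$, the sheaves $K^i$ and $L^i$ are
middle extensions from any dense open subset $V\subset\tA$. For two
such sheaves, restriction to $V$ is bijective on $\Hom$ and injective
on $\Ext^1$. To see this, let $i_0$ be the inclusion of the complement.
Then $i_0^*$ of a middle extension lies in perverse degrees $\leq-1$,
and $i_0^!$ lies in perverse degrees $\geq1$. So the terms supported on
the complement vanish in degrees $\leq1$.

We may therefore work over a dense open $V\subset\tA^{\rs}$. We choose
$V$ so that the cameral curves are smooth \cite[\S4.7]{N}. Then
$\delta=0$, and the two fibrations are the smooth proper Picard stacks
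$\cP$ and $\cP^\vee$ over $V$. Write $R^e$ and $R^{\vee,e}$ for their
sheaves of fiberwise cohomology. Up to a common shift and twist,
\[
K^i=R^{n+i}_{\st},\qquad L^i=R^{\vee,n+i}_{\st}.
\]
The lattices act on these local systems through the finite groups
$\pi_0$. So the stable parts are the invariants under translation, and
$\lambda-1$ vanishes on $K^i$.

\subsection{The Fourier transform}
Let $Q$ and $Q^\vee$ be the universal $W$-equivariant torsors, under
$T$ and $T^\vee$, on the cameral curve over $\cP$ and $\cP^\vee$. This
curve has a tautological section $b$ over $V$. Twisting a Higgs bundle
by a point of $\cP^\vee$ twists its Borel reduction at $x$ by
$Q^\vee|_b$. Hence $\cL(\lambda)$ and $Q^\vee(\lambda)|_b$ differ by a
line bundle from $V$. After shrinking $V$ we may assume they are
isomorphic for all $\lambda$. Put $c_\lambda=c_1(\cL(\lambda))$.

We use the Deligne pairing $\langle-,-\rangle$ of line bundles on a
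family of smooth projective curves \cite[\S6]{De}. It is
bimultiplicative, and $\langle\cO(b),\cL\rangle=\cL|_b$ for a section
$b$. On the square of a Jacobian it is the Poincar\'e bundle or its
inverse, whose Chern class is, up to sign, the intersection form in
$\HH^1\otimes\HH^1$. Using dual bases of $\chars(T)$ and
$\chars(T^\vee)$, we extend it to a pairing of $T$-torsors with
$T^\vee$-torsors. Define
\[
\omega=\frac1{|W|}\,c_1\langle Q,Q^\vee\rangle
\in\HH^2(\cP\times_V\cP^\vee,\Ql(1)).
\]
By (F5) and the $W$-equivariance of $Q^\vee$,
\[
\langle Q|_{s_\lambda},Q^\vee\rangle
=\bigotimes_{w\in W}Q^\vee(w\lambda)|_{wb}
=\cL(\lambda)^{\otimes|W|}.
\]
Bimultiplicativity now gives
\begin{equation}\label{eq:transl}
(t_\lambda\times1)^*\omega=\omega+\pr_2^*c_\lambda .
\end{equation}

\begin{lemma}\label{l:perfect}
On a geometric fiber $\cP_a\times\cP_a^\vee$, the class $\omega$ lies
in $\HH^1\otimes\HH^1$ and is invariant under translations. It defines
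a perfect pairing between $\HH_1(\cP^0_a)$ and
$\HH_1(\cP^{\vee,0}_a)$.
\end{lemma}

\begin{proof}
Since $\pi_0(\cP_a)$ is finite, $j$ takes values in $\Pic^0_T(X_a)$.
The same holds for $G^\vee$. So $\omega$ is the pull-back under
$j\times j^\vee$ of a class in $\HH^1\otimes\HH^1$ of a product of
abelian varieties. This proves the first assertion.

By (F5), the image of $j$ contains the image of the norm $\sum_ww$ on
$\Pic_T(X_a)$. Hence $j(\cP^0_a)$ is the neutral component of
$\Pic_T(X_a)^W$. The kernel of $j$ is finite, because $\delta(a)=0$.
Thus
\[
\HH_1(\cP_a^0)=(\HH_1(X_a)\otimes\cochar(T))^W,
\]
and likewise for $G^\vee$. The intersection form gives a perfect
$W$-invariant pairing between $\HH_1(X_a)\otimes\cochar(T)$ and
$\HH_1(X_a)\otimes\cochar(T^\vee)$. It remains perfect on
$W$-invariants, and there it is $\pm|W|\,\omega$.
\end{proof}

By the lemma and \eqref{eq:transl}, $c_\lambda$ is zero on each fiber.
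So $\cup\,c_\lambda$ vanishes on cohomology sheaves, and $\Ch^i(\lambda)$
is defined.

For $e\geq0$ define a map of complexes on $V$:
\[
F_e=\pr_{2,*}\Bigl(\frac{\omega^e}{e!}\cup\pr_1^*(-)\Bigr):
\tf_*\Ql\to\tf^\vee_*\Ql[2e-2n](e-n).
\]
By Lem.~\ref{l:perfect}, the only nonzero map it induces on cohomology
sheaves is
\[
\Phi_e:R^{2n-e}\to R^{\vee,e}(e-n).
\]
This map is invariant under translations on both sides. It thus kills
the non-stable part and has image in the stable part. Identify the
stable parts with the cohomology of the neutral components, which are
exterior algebras. Then $\Phi_e$ is a nonzero multiple of the
composite of Poincar\'e duality with the $e$-th exterior power of the
perfect pairing $\omega$. So it is an isomorphism, and it extends to
\[
\Phi_{n+i}:K^{-i}\xrightarrow{\ \sim\ }L^i(i)
\]
over $\tA$. By translation invariance, it does not depend on the
Kostant sections.

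\subsection{Proof of Theorem C}
Since $t_\lambda\times1$ is an automorphism over $\cP^\vee$, equation
\eqref{eq:transl} gives an identity of maps of complexes:
\begin{equation}\label{eq:fourier}
F_{e}\circ(t_{-\lambda}^*-1)
=c_\lambda\circ F_{e-1}+\frac{c_\lambda^2}{2}\circ F_{e-2}+\cdots.
\end{equation}
Restrict it to the stable part of the source, project to the stable
part of the target, and take subdiagonal entries using \eqref{eq:sd}.
The terms containing $c_\lambda^2$ contribute nothing, being composites
of two maps with zero diagonal. For $e=n+i+1$, the entry with source
$K^{-i}$ reads
\[
\Phi_{n+i+1}[1]\circ\Sp^{-i}(-\lambda)=\Ch^i(\lambda)(i)\circ\Phi_{n+i}.
\]
This is the commutativity of the outer rectangle in Th.~C.

The self-duality of $\tf_*\Ql$ gives $K\cong\DD K$, hence
$K^{-i}\cong\DD K^i$. By Sec.~\ref{ss:corr} it carries the action of
$-\lambda$ to the dual of the action of $\lambda$. Taking subdiagonal
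entries gives the left square. Define $\DD K^i\cong L^i(i)$ so that the
top row has composite $\Phi_{n+i}$. Then the right square commutes as
well.

Other sign conventions do not affect the result. Reversing the sign of
$s_\lambda$ or of $c_1(\cL(\lambda))$ is compensated by replacing
$\omega$ with $-\omega$. Signs coming from shifts of complexes depend
only on $i$, and can be absorbed in the horizontal isomorphisms.\qed

\end{document}
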